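\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}[1]{\mathcal{H}^{#1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\En}{\mathbf{H}}
\newcommand{\In}{\mathbf{I}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The critical dimension function]{The critical dimension function for small Furstenberg sets in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

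\begin{abstract}
Given a dimension function $\h$, an $F_\h$-set is a subset of $\R^n$ that meets some line of every direction in a set of positive $\HH{\h}$-measure. For $\h_\gamma(x)=\log^{-\gamma}(\frac1x)$, Molter and Rela showed that the least Hausdorff dimension of a planar $F_{\h_\gamma}$-set is $\frac12$. We determine, for all $n\ge2$ and $\gamma>0$, exactly which Hausdorff measures are positive on the whole class. Put $\g(x)=x^{\frac{n-1}2}\h_\gamma(x)^{\frac{n+1}2}$. Every $F_{\h_\gamma}$-set has non-$\sigma$-finite $\HH{\g}$-measure, and whenever $\liminf_{x\to0}g(x)/\g(x)=0$ there is a compact $F_{\h_\gamma}$-set of zero $\HH{g}$-measure. The same holds for every dimension function of logarithmic type.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the exact size of Furstenberg sets with zero dimensional fibers. We first recall the classical notion.

\begin{definition}
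Let $0<\alpha\le1$. A set $E\subseteq\R^n$ belongs to the class $F_\alpha$ if every direction is the direction of a line $\ell$ with $\dim_H(E\cap\ell)\ge\alpha$.
\end{definition}

Write $\Phi(F_\alpha)$ for the infimum of $\dim_H$ over the class. In the plane, Wolff \cite{Wol} proved that
\[
\max\Big\{\alpha+\frac12,\,2\alpha\Big\}\le\Phi(F_\alpha)\le\frac12+\frac32\alpha .
\]
Ren and Wang \cite{RW}, building on work of Orponen and Shmerkin \cite{OS}, showed that the upper bound is the true value. In $\R^n$, Wolff's argument extends to give the lower bound $\alpha+\frac{n-1}2$ (see \cite{Her}), and Zhang \cite{Zha} conjectured that
\begin{equation}\label{eq:zhang}
\Phi(F_\alpha)=\frac{n-1}2+\frac{n+1}2\,\alpha .
\end{equation}
We work at the endpoint $\alpha=0$, where the second term of \eqref{eq:zhang} can only be seen with a finer notion of size.

\subsection{Dimension Functions and Hausdorff measures}

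A \emph{dimension function} is a non-decreasing, right continuous $g:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Its Hausdorff measure is
\[
\HH{g}(E)=\sup_{\delta>0}\ \inf\Big\{\sum_i g(\diam E_i):E\subseteq\bigcup_iE_i,\ \diam E_i<\delta\Big\}.
\]

\begin{definition}
A dimension function $\h$ is of \emph{logarithmic type} if there are $C,\gamma>0$ such that
\[
\h(x)\le C\,\h(x^2)\quad\text{and}\quad \h(x)\le C\log^{-\gamma}(1/x)\qquad(0<x\le\tfrac12).
\]
\end{definition}

The main examples are the functions equal to $\h_\gamma(x)=\log^{-\gamma}(\frac1x)$ near $0$, for $\gamma>0$, and their products with powers of iterated logarithms.

\subsection{Generalized Furstenberg sets. Statement of the main result}

\begin{definition}
A set $E\subseteq\R^n$ is an \emph{$F_\h$-set} if every direction is the direction of a line $\ell$ with $\HH{\h}(E\cap\ell)>0$.
\end{definition}

Molter and Rela introduced these classes in the plane and proved that $\Phi(F_{\h_\gamma})=\frac12$. The lower bound is in \cite{MR10}, and the construction is the main theorem of \cite{MR13}; see also the survey \cite{Rel}. At the end of \cite{MR13} they propose $\sqrt{x}\,\h(x)^{3/2}$ as the natural dimension function for the class $F_\h$, and ask for sharp estimates in terms of Hausdorff measures. The discretized theorem of \cite{RW} does not answer this for $\h_\gamma$, since at scale $\delta$ it loses a factor $\delta^{\e}$, which outweighs any power of $\h_\gamma(\delta)$. Related planar estimates under other spacing hypotheses are in \cite{FGR,OS26}.

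For functions of logarithmic type we give a complete answer, in every dimension and with no gap between the two bounds.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $\h$ be of logarithmic type, and put
\[
\g(x)=x^{\frac{n-1}2}\,\h(x)^{\frac{n+1}2}.
\]
\begin{enumerate}
\item[(a)] Every $F_\h$-set in $\R^n$ has non-$\sigma$-finite $\HH{\g}$-measure.
\item[(b)] If $g$ is a dimension function with $\liminf_{x\to0}g(x)/\g(x)=0$, then there is a compact $F_\h$-set $E\subseteq\R^n$ with $\HH{g}(E)=0$.
\end{enumerate}
Thus $\HH{g}$ is positive on every $F_\h$-set if and only if $\liminf_{x\to0}g(x)/\g(x)>0$.
\end{theorem}

\begin{corollary}
In $\R^n$ we have $\Phi(F_{\h_\gamma})=\frac{n-1}2$. The Hausdorff measure of $x^{\frac{n-1}2}\log^{-\theta}(\frac1x)$ is positive on every $F_{\h_\gamma}$-set if and only if $\theta\le\frac{n+1}2\gamma$.
\end{corollary}

Part (b) is Wolff's construction, as adapted in \cite{MR13}, carried out in $\R^n$ and without logarithmic losses. The main work is in (a). Suppose that a random line is covered by $k$ small cubes, and choose two of them at random. Wolff's two-point argument amounts to the fact that their mutual information is nonnegative. We need it to be at least $(n-1)\log k-O(1)$. We show that when this information is small, the lines are almost uniformly distributed over one range of scales and almost do not branch over a later range. Pairs of nearby points then show that passing from the first behavior to the second costs the required amount. The alternative between uniform and atomic behavior is in the spirit of Hochman's inverse theorem \cite{Hoc}, and adapting convex sets to a family of tubes is an idea familiar from Wang and Zahl \cite{WZ}. The results we actually use are a theorem of Sanders \cite{San} and a proposition of Green, Manners and Tao \cite{GMT}.

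Section \ref{sec:upper} contains the construction. In Section \ref{sec:lower} we deduce (a) from a key estimate, Lemma \ref{lem:key}. That lemma is proved in Section \ref{sec:key}, apart from a structural statement which is proved in Section \ref{sec:plank}.

Throughout, $d=n-1$, logarithms are in base $2$, and distances are taken in the maximum norm. We write $A\lesssim B$ or $A=O(B)$ for $|A|\le CB$. The constants $C,c>0$ may change from line to line and may depend on $n$ and $\h$. We put $k(w)=1/\h(2^{-w})$, so that for some fixed $0<\gamma\le1$
\begin{equation}\label{eq:k}
k(2w)\lesssim k(w),\qquad w^\gamma\lesssim k(w)\lesssim w^{C}\qquad(w\ge1).
\end{equation}
A pair $\ell=(a,b)\in\R^d\times\R^d$ is identified with the graph of $\ell(t)=b+ta$.

\section{Upper Bounds for small Furstenberg-type Sets}\label{sec:upper}

We use two classical facts. Since $\sqrt2$ is badly approximable, the numbers $j/\sqrt2$ are $O(1/N)$-dense mod $1$ when $j$ runs over any $N$ consecutive integers. Also, a fixed interval $I$ contains $(3\pi^{-2}+o(1))|I|q^2$ rationals of denominator at most $q$, as $q\to\infty$.

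\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\delta_0=\frac14$ and choose $\delta_i$ inductively, so that both $\delta_i$ and $g(\delta_i)/\g(\delta_i)$ are sufficiently small in terms of $\delta_{i-1}$. Put
\[
q_i=\big\lceil(\delta_{i-1}\h(\delta_i))^{-1/2}\big\rceil,\qquad N_i=\big\lceil C(\delta_{i-1}\delta_i)^{-1/2}\big\rceil .
\]

We first build the fiber. Let $T_0=[1,\frac54]$. In the middle half of each interval of $T_{i-1}$ select $\lfloor\delta_{i-1}q_i^2/10\rfloor$ rationals of denominator at most $q_i$. Let $T_i$ be the union of the closed intervals of length $\delta_i$ centered at them. The centers are $q_i^{-2}$-separated, and $\delta_i<q_i^{-2}$. The natural measure on $T=\bigcap T_i$ gives each interval of $T_i$ a mass $\mu_i\lesssim\mu_{i-1}/(\delta_{i-1}q_i^2)\le\h(\delta_i)$. An interval $I$ with $\delta_i\le|I|\le\delta_{i-1}$ therefore has mass
\[
\lesssim(1+|I|q_i^2)\mu_i\lesssim\h(\delta_i)+\frac{|I|}{\delta_{i-1}}\h(\delta_{i-1})\lesssim\h(|I|),
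\]
where the last step uses $k(2w)\lesssim k(w)$. Hence $\HH{\h}(T)>0$.

Now fix $a\in[-1,1]^d$ and let $b_0=0$. Applying the density statement in each coordinate, we find $j,j'\in\Z^d$ such that $b_i=j/N_i$ satisfies
\[
|b_i-b_{i-1}|\le\delta_{i-1},\qquad\Big|\frac{\sqrt2j'-j}{N_i}-a\Big|\le\delta_i .
\]
Then $|j|,|j'|\lesssim N_i$, and $b(a)=\lim b_i$ is within $2\delta_i$ of $b_i$. Let $\varphi(s)=1/(1+\sqrt2s)$, and let $E_0$ be the closure of
\[
\{(t,b(a)+ta):t\in\varphi(T),\ a\in[-1,1]^d\}.
\]
If $t=\varphi(u/v)$, where $u/v$ is a center of $T_i$, then $b(a)+ta$ is within $O(\delta_i)$ of
\[
(1-t)\frac{j}{N_i}+t\frac{\sqrt2j'}{N_i}=\sqrt2\,t\,\frac{uj+vj'}{vN_i}.
\]
This expression takes $O((q_iN_i)^d)$ values for each of the $O(q_i^2)$ centers. So $E_0$ is covered by $O(q_i^{d+2}N_i^d)\le C(\delta_{i-1})/\g(\delta_i)$ sets of diameter at most $\delta_i$, and our choice of $\delta_i$ gives $\HH{g}(E_0)=0$. The union of the images of $E_0$ under permutations of the coordinates is the required set.
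\end{proof}

\section{Lower Bounds for small Furstenberg-type Sets}\label{sec:lower}

We write $\En$, $\In$ and $\KL$ for entropy, mutual information and Kullback--Leibler divergence, and use their standard properties \cite{CT}. A dyadic cube of side $2^{-j}$ has \emph{generation} $j$. For $\ell=(a,b)\in[0,1)^{2d}$, we denote by $\ell_j$ and $a_j$ the cubes of generation $j$ containing $\ell$ and $a$. When convenient we identify a cube with its lower corner.

\subsection{The excess}

Let $\ell\in[0,1)^{2d}$ be a random line, and let $t\in[0,1)$ be a random variable with finitely many values.

\begin{definition}
For $\lambda\ge1$, the pair $(\ell,t)$ is \emph{$\lambda$-regular up to $J$} if $\Pb(t\in I\mid\ell)\le\lambda^\gamma/k(w)$ for every interval $I$ of length $2^{-w}$, $1\le w\le J$.
\end{definition}

Let $\omega$ be a finite measure on $\R^n$. For a cube $Q\subseteq[0,1)^{2d}$ of generation $j$, put
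\begin{gather*}
\omega(Q,t)=\omega\{(t,y):|y-\ell'(t)|\le2^{-j}\text{ for some }\ell'\in Q\},\\
x(Q,t)=\log\frac{\Pb(t\mid Q)\,\Pb(Q)^{1/2}}{\omega(Q,t)}.
\end{gather*}
We call $x_j=x(\ell_j,t)\in(-\infty,\infty]$ the \emph{excess}. It measures the improvement over the two-point argument at scale $2^{-j}$. For $i\le j$ we also define the \emph{defect}
\[
\Delta(i,j)=\big[d(j-i)-\En(a_j\mid\ell_i)\big]+\En(\ell_j\mid a_j,\ell_i).
\]
Both terms are nonnegative. They are small when there is essentially one line in each direction. The key estimate is the following; its proof is deferred to Section \ref{sec:key}.

\begin{lemma}\label{lem:key}
For $0<\e,\theta<\frac12$ there is a constant $C$ with the following property. Let $(\ell,t)$ be $\lambda$-regular up to $J\ge C\lambda$, let $0\le i<j\le J$, and put $U=j-i$.
\begin{enumerate}
\item[(a)] With probability at least $1-\theta$ we have $x_j\ge x_i-C\lambda$.
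\item[(b)] If $U\ge C$, $\lambda\le\sqrt{\log U}$ and $\Delta(i,j)\le U^{1-\e}$, then with probability at least $1-\theta$
\[
x_j\ge x_i+\frac d2\log k(U)-C\lambda .
\]
\end{enumerate}
\end{lemma}

A covering may use cubes of many sizes along one line. The next lemma lets us pass to a single size without a logarithmic loss.

\begin{lemma}\label{lem:stop}
Let $J$ be large and let $(\ell,t)$ be $\lambda$-regular up to $J$, with $\lambda\le\sqrt J$. Let $j(t)\in[J,J^2]$ be an integer depending only on $t$. Suppose that almost surely $x_{j(t)}\le s$, and $x_j\le s+J^3$ for $J\le j\le j(t)$. Then $\Pb(x_J\ge s+C\lambda)\le\frac12$.
\end{lemma}

\begin{proof}
Multiplying $\omega$ by a constant, we may assume $s=0$. For a large constant $C_1$ put
\[
m_i=(3/2)^iC_1\lambda,\qquad w_i=\min\{m_i/(4d),J\},\qquad\eta_i=4\lambda^\gamma/k(w_i).
\]
We define stopping times $\tau_i$ for the sequence $(\ell_j)$, and events $A_i$ determined by $(\ell_{\tau_i},t)$, starting from $\tau_0=J$ and $A_0=\{x_J\ge m_0\}$. For $j\ge\tau_i$, call a value $t'$ \emph{low} for the cube $\ell_j$ if
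\[
(\ell_{\tau_i},t')\in A_i,\qquad j(t')\ge j,\qquad x(\ell_j,t')<m_{i+1}.
\]
Let $\tau_{i+1}\le J^2+1$ be the first $j\ge\tau_i$ for which the low values have probability at most $\eta_i$ given $\ell_j$. Put
\[
A_{i+1}=A_i\cap\{j(t)\ge\tau_{i+1},\ x_{\tau_{i+1}}\ge m_{i+1}\}.
\]
Then $\Pb(A_i\setminus A_{i+1})\le\eta_i+\Pb(A_i')$, where $A_i'=A_i\cap\{j(t)<\tau_{i+1}\}$.

On $A_i'$, the low values for $Q=\ell_{j(t)}$ have conditional probability greater than $\eta_i$. By regularity, those with $|t-t'|\ge2^{-w_i}$ still have probability at least $\eta_i/2$. For each of them
\[
\Pb(Q,t)\,\Pb(t'\mid Q)\le2^{m_{i+1}}\omega(Q,t)\,\omega(Q,t').
\]
Fix $t,t'$ and the value $Q_0$ of $\ell_{\tau_i}$, and sum over these cubes $Q\subseteq Q_0$, which all have generation $j(t)$. A given pair of points with abscissas $t,t'$ is counted by $O(2^{dw_i})$ of them. Since $(Q_0,t)$ and $(Q_0,t')$ both belong to $A_i$, the sum is
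\[
\lesssim2^{m_{i+1}+dw_i}\omega(Q_0,t)\,\omega(Q_0,t')\le2^{-m_i/4}\,\Pb(Q_0)\Pb(t\mid Q_0)\Pb(t'\mid Q_0).
\]
Summing over $Q_0,t,t'$ gives $\Pb(A_i')\lesssim\eta_i^{-1}2^{-m_i/4}$. Finally $A_i$ is null once $m_i>J^3$, which happens after $O(\log J)$ steps. By \eqref{eq:k},
\[
\Pb(A_0)\lesssim C_1^{-\gamma}+J^{-\gamma/2}\log J+\sum_ik(m_i)2^{-m_i/4},
\]
and this is small when $C_1$ and $J$ are large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Suppose that some $F_\h$-set is covered by countably many Borel sets of finite $\HH{\g}$-measure. For each $a\in[0,1)^d$, an integer translate of one of them meets a line $(a,b)$, $b\in[0,1)^d$, in positive $\HH{\h}$-measure over $0\le t<1$. We apply Frostman's lemma for Borel sets \cite{BP}, pigeonhole the set and the Frostman constant, and use the Jankov--von Neumann selection theorem \cite{Kec}. This gives a Borel set $E$ with $\HH{\g}(E)<\infty$, a probability measure $\mu$ on $[0,1)^{2d}$ under which $a$ has bounded density, and a measurable family of probability measures $\nu_\ell$ on $\{t\in[0,1):(t,\ell(t))\in E\}$ with $\nu_\ell(I)\lesssim\h(|I|)$. Constants may now depend on these data.

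For $j_0$ as large as we like, cover $E$ by disjoint dyadic cubes $B$, of generations $j(B)\ge j_0$, with
\begin{equation}\label{eq:cover}
\sum_B\g(2^{-j(B)})\lesssim1 .
\end{equation}
Let $G(\ell,t)$ be the generation of the cube containing $(t,\ell(t))$. We call a generation $j$ \emph{thin} for $\ell$ if $\mu(\ell_j)\ge2^{-dj-\sqrt j}$. Fix a power of two $q\ge8/\gamma$, and let $\e=1/(4q)$.

\begin{claim}\label{cl:W}
Let $J$ be large and $J<J'\le J^2$. Let $\mathcal L$ be a set of lines with $\mu(\mathcal L)=\beta>0$. Suppose that each $\ell\in\mathcal L$ has a set $\Omega_\ell$, with $\nu_\ell(\Omega_\ell)\ge\kappa$, on which $J\le G<J'$. Assume that $\lambda:=C\kappa^{-1/\gamma}\le\sqrt J$, and put
\[
W=\sum_{J\le j(B)<J'}2^{-dj(B)/2}.
\]
\begin{enumerate}
\item[(a)] If $G$ is never thin on the sets $\Omega_\ell$, then $W\ge2^{-C\lambda}\beta^{1/2}2^{\sqrt J/2}$.
\item[(b)] Let $0=J_0<\dots<J_r=J$ and $U_s=J_s-J_{s-1}$. Suppose that for each $1\le s\le r$ the number $U_s$ is large in terms of $r$, that $\lambda\le\sqrt{\log U_s}$ and $\log(1/\beta)\le U_s^{1-\e}$, and that
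\[
\mu(\ell_j)\ge2^{-dj-U_s^{1-\e}}\qquad(\ell\in\mathcal L,\ j\in\{J_{s-1},J_s\}).
\]
Then $W\ge2^{-C_r\lambda}\beta^{1/2}k(J)\prod_sk(U_s)^{d/2}$.
\end{enumerate}
\end{claim}

\begin{proof}
Draw $\ell$ from $\mu$ conditioned on $\mathcal L$, and then a point of $\ell$ from $\nu_\ell$ conditioned on $\Omega_\ell$. Let $t$ be the abscissa of the center of the cube $B$ containing this point. It is an odd multiple of $2^{-j(B)-1}$, so it determines $j(t)=j(B)$. The pair $(\ell,t)$ is $\lambda$-regular up to $J$. Let $\omega$ give mass $2^{-dj(B)/2}$ to the center of each $B$ counted in $W$. For $j=j(t)$,
\[
x_j\le\log\frac{\lambda^\gamma}{k(J)}+\frac12\log\frac{2^{dj}\mu(\ell_j)}{\beta}.
\]
Here $2^{dj}\mu(\ell_j)\lesssim1$ always, and $2^{dj}\mu(\ell_j)\le2^{-\sqrt J}$ in case (a). Also $x_j\le dJ^2$ for all $j\le j(t)$. So Lemma \ref{lem:stop} gives the same upper bounds for $x_J$, up to $C\lambda$, with probability at least $\frac12$. On the other hand $\Ex2^{-x_0}\le W$, so $x_0\ge-\log W-3$ with probability at least $\frac78$. Part (a) now follows from Lemma \ref{lem:key}(a).

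In case (b), for $j\in\{J_{s-1},J_s\}$ we have $\En(\ell_j)\le dj+U_s^{1-\e}$ and $\En(a_j)\ge dj-\log(C/\beta)$. Hence
\[
\Delta(J_{s-1},J_s)\le dU_s+\En(\ell_{J_s})+\En(\ell_{J_{s-1}})-2\En(a_{J_s})\le U_s^{1-\e/2}.
\]
We apply Lemma \ref{lem:key}(b) to each of the $r$ ranges, with $\theta=1/(8r)$.
\end{proof}

We derive a contradiction in four steps. An \emph{epoch} is a range of generations $[Y,Y^2)$ with $Y=2^{2^l}$, $l\ge0$. By \eqref{eq:k} and \eqref{eq:cover}, if $[J,J')$ lies in this epoch then
\begin{equation}\label{eq:Wup}
W\le Y^C.
\end{equation}

\emph{Step 1: the covering mostly uses thin generations.} Consider the pairs $(\ell,t)$ for which $G$ lies in a given epoch and is not thin. If their probability were at least $2/\log Y$, Claim \ref{cl:W}(a) would apply with $J=Y$ and $\beta,\kappa\ge1/\log Y$, contradicting \eqref{eq:Wup} for large $Y$. Summing over the epochs, $G$ is thin with probability tending to $1$ as $j_0\to\infty$. Thinness does not depend on the covering, so almost every line has infinitely many thin generations.

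\emph{Step 2: two kinds of lines.} For each $\ell$, list in increasing order the epochs containing a thin generation. The position $i$ of an epoch in this list is its \emph{rank}; note that $\log Y\ge2^{i-1}$. Fix a large $i_0$, and then take $j_0$ sufficiently large. With probability at least $\frac12$, the generation $G$ is thin and its epoch has rank at least $i_0$. Therefore, to each line in a set of measure at least $\frac14$ we can assign an epoch, of rank $i\ge i_0$, such that
\[
\nu_\ell\{t:G\text{ is thin and lies in this epoch}\}\ge i^{-2}.
\]
Divide the epoch into \emph{blocks} $[u^{2q},(u+1)^{2q})$, with $u$ an integer. If one block carries at least $i^{-3}$ of this mass, we assign such a block to $\ell$ and call $\ell$ \emph{concentrated}. Otherwise $\ell$ is \emph{scattered}.

\emph{Step 3: scattered lines.} Let $r$ be a large constant and $i_0\ge4r$. For a scattered line, at least $i$ blocks carry some of the above mass. Choose a thin generation in the first, third, \dots, $(2r-1)$th of them, and round these generations down to $q$th powers $J_1<\dots<J_r$. A whole block separates consecutive choices, so
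\[
U_s\gtrsim J_s^{1-1/(2q)},\qquad\mu(\ell_{J_s})\ge2^{-dJ_s-O(J_s^{1-1/q})}.
\]
Moreover $J_r\le G<Y^2$ on a set of $\nu_\ell$-measure at least $\frac12i^{-2}\ge\frac12(1+\log\log Y)^{-2}$.

Suppose that the scattered lines assigned to this epoch have measure at least $1/Y$. Then a set of measure $\beta\ge Y^{-1-2r/q}$ shares the same $J_1,\dots,J_r$. Since $k(U_s)^{d/2}\ge Y^{\gamma/4}$, Claim \ref{cl:W}(b) gives $W\ge Y^{r\gamma/8-1}$. This contradicts \eqref{eq:Wup} if $r$ is large. Summing over the epochs, we conclude that the concentrated lines have measure at least $\frac18$.

\emph{Step 4: concentrated lines.} Let $\beta$ be the measure of the concentrated lines with block $[J,J')$ and rank $i$. Let $S_J$ be the part of the sum \eqref{eq:cover} coming from this block, so that $W\lesssim k(J)^{1+d/2}S_J$. We claim that
\begin{equation}\label{eq:beta}
\beta\le J^{-2}+i^{-2}S_J .
\end{equation}
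Assume $\beta>J^{-2}$. We have $\kappa=i^{-3}$ and $\lambda=Ci^{3/\gamma}$, and these lines satisfy $\mu(\ell_J)\ge2^{-dJ-O(J^{1-1/(2q)})}$. Claim \ref{cl:W}(b) with $r=1$ gives $S_J\ge2^{-C\lambda}\beta^{1/2}$. This proves \eqref{eq:beta} unless $\log(1/\beta)\lesssim\lambda$.

In the remaining case, choose for each line a thin generation in its epoch of rank $i-2$, and round it down to $J_1=u^q$. Then $2^{2^{i-3}}\le J_1\le\sqrt J$. Some value of $u$ is shared by lines of measure at least $\beta u^{-2}=\beta J_1^{-2/q}$. Claim \ref{cl:W}(b) applies to these lines with $r=2$, and gives
\[
S_J\ge2^{-C\lambda}J_1^{-1/q}k(J_1)^{d/2}\ge2^{-C'\lambda}J_1^{\gamma/4}\ge i^2,
\]
provided that $i_0$ is large. So \eqref{eq:beta} holds again.

Finally we sum \eqref{eq:beta} over the blocks and over $i_0\le i\le1+\log\log J$. By \eqref{eq:cover} we get $\frac18\le o(1)+C/i_0$ as $j_0\to\infty$, with $C$ independent of $i_0$. This contradiction proves the theorem.\qed

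\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

We will use two elementary facts. First, the mutual information of two variables is at most the divergence of their joint law from any product probability measure. Second, for every event $A$,
\begin{equation}\label{eq:event}
\Pb(A)\le\frac{\KL(\Pb\|\Qb)+1}{\log(1/\Qb(A))}.
\end{equation}

\subsection{Distant points and nearby points}

\begin{definition}
A \emph{configuration} of level $U$ and parameter $\lambda\ge1$ is a pair of random variables $(\ell,p)$. Here $\ell\in[0,1)^{2d}$, and $p$ consists of a point $(t,y)\in[0,1)\times\R^d$, possibly with further data. We require that $|y-\ell(t)|\lesssim2^{-U}$, and that $\Pb(t\in I\mid\ell)<\frac16$ for every interval $I$ of length $2^{-\lambda}$. The \emph{gain} of a finite-valued function $Q$ of $\ell$ is
\[
\Gamma(Q)=2\In(p;Q)-\En(Q).
\]
We write $\Gamma(j)=\Gamma(\ell_j)$, and $D(i,j)=2d(j-i)-\En(\ell_j\mid\ell_i)\ge0$.
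\end{definition}

A \emph{plank} is a set of lines $z+M\times M$, where $M\subseteq\R^d$ is a half-open parallelepiped. A change of variables $(t,y)\mapsto(t,A(y-z(t)))$, with $A$ linear, turns it into the unit cube and leaves $t$ unchanged. In particular, conditioning on a value of $\ell_j$ and rescaling gives a configuration of level $U-j$. By the chain rule, if $Q'$ determines $Q$, then $\Gamma(Q')-\Gamma(Q)$ is the average gain of $Q'$ conditionally on the value of $Q$.

The first lemma is Wolff's two-point argument in terms of entropy.

\begin{lemma}\label{lem:far}
Given $Q$, there are $p_1,p_2,p_3$, with each $(p_i,Q)$ distributed as $(p,Q)$, such that for $i\ne j$ we have $|t_i-t_j|\ge2^{-\lambda}$ and
\begin{equation}\label{eq:far}
\Gamma(Q)=\In(p_i;p_j)-\In(p_i;p_j\mid Q)-\En(Q\mid p_i,p_j),
\end{equation}
with $\In(p_i;p_j\mid Q)\le\log6$. Moreover $\Gamma(j')\ge\Gamma(j)-C\lambda$ for $0\le j\le j'\le U$.
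\end{lemma}

\begin{proof}
Split the law of $p$ given $Q$ into six parts of equal mass, ordered by $t$ (dividing atoms if necessary). Choose $u\in\Z/6\Z$ uniformly, and draw the $p_i$ independently from the parts numbered $u+2i$. A whole part lies between any two of these, which gives the separation. Identity \eqref{eq:far} is the chain rule. If $Q=\ell_{j'}$, two of the points leave $2^{O(\lambda)}$ possibilities for $Q$, so $\Gamma(j')\ge-C\lambda$. Applying this inside each cube of generation $j$ gives the last assertion.
\end{proof}

A \emph{Whitney pair} of \emph{depth} $w$ is a pair $K=(K^-,K^+)$ of non-adjacent dyadic intervals of length $2^{-w}$ whose parents are adjacent. Any two numbers $t<t'$ in $[0,1)$ belong to exactly one such pair, and then $2^{-w}\le t'-t\le2^{2-w}$.

\begin{definition}
A configuration is \emph{marked}, with depths in $[w_-,w_+]$, if $p$ includes a Whitney pair $K$ of depth $w\in[w_-,w_+]$ and a fair sign $\sigma$, independent of $(\ell,K)$, such that $t\in K^\sigma$. We always assume that $w_\pm$ are integers and $w_-\ge\lambda+4$.
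\end{definition}

The last condition ensures that moving $t$ within $K^-\cup K^+$ increases the parameter by at most $1$. The next lemma says that once the lines are uniformly distributed on a range of scales, they must remain so unless the gain is large.

\begin{lemma}\label{lem:near}
Consider a marked configuration of level $U$. Let $i\ge0$, $v\ge w_+$ and $i+v\le j\le U$. For a suitable constant $C$, the quantity
\[
e=\Gamma(U)+C\lambda+\frac{2w_+}{v}\big(D(i,i+v)+w_+\big)
\]
satisfies
\[
\textup{(a)}\quad d\,\Ex w\le e+\En(\ell_j\mid\ell_{j-w_+}),\qquad\qquad\textup{(b)}\quad D(j-w_-,j)\le2e .
\]
\end{lemma}

\begin{proof}
Let $t_K$ be the left endpoint of $K^-$. For $w_+\le m\le U$ define
\[
S_m=\big(K,\ \lfloor2^m\ell_m(t_K)\rfloor,\ a_{m-w}\big),\qquad B(m)=\En(\ell_m\mid S_m).
\]
Thus $S_m$ is a function of $(K,\ell_m)$, and it describes the piece of $\ell$ over $K$ with accuracy $O(2^{-m})$. We first show that
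\begin{equation}\label{eq:mono}
\Gamma(j)\ge B(m)-B(j)-C\lambda\qquad(w_+\le m\le j).
\end{equation}

Given $(\ell,K)$, draw $\tilde p$ from the law of $p$ given $S_m$. Then $(\ell,\tilde p)$ is a configuration of level $m$, so $2\In(\tilde p;\ell_m)\ge\En(\ell_m)-C\lambda$. Also $\In(\tilde p;\ell_m)=\In(K;\ell_m)+\In(p;S_m\mid K)$. Hence
\begin{equation}\label{eq:split}
\In(p;\ell_j)=\In(\tilde p;\ell_m)+\In(K;\ell_j\mid\ell_m)+\In(p;\ell_j\mid S_m).
\end{equation}
Given $(\ell_j,K)$, draw $p^-$ and $p^+$ independently from the conditional laws of $p$ with $\sigma=-$ and $\sigma=+$. Together they leave $O(1)$ possibilities for $S_j$. Since $\sigma$ is independent of $(\ell,K)$,
\begin{align*}
2\In(p;\ell_j\mid S_m)&=\In(p^-;\ell_j\mid S_m)+\In(p^+;\ell_j\mid S_m)\ge\In(p^-,p^+;\ell_j\mid S_m)\\
&\ge\En(S_j)-\En(S_m)-O(1)\\
&=\En(\ell_j\mid\ell_m)-\In(K;\ell_j\mid\ell_m)+B(m)-B(j)-O(1).
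\end{align*}
The last line uses $\En(S_m)=\En(K,\ell_m)-B(m)$, and the same for $j$. Substituting in \eqref{eq:split} gives \eqref{eq:mono}.

Given $K$ and $\ell_{m-w_+}$, the variable $S_m$ takes $O(2^{2dw_+-dw})$ values. Therefore
\[
B(m)\ge d\,\Ex w-\big[2dw_+-\En(\ell_m\mid\ell_{m-w_+},K)\big]-O(1).
\]
The range $[i,i+v]$ contains at least $v/(2w_+)$ consecutive windows $[m-w_+,m]$. The corresponding brackets add up to at most $D(i,i+v)+\En(K)$, and $\En(K)\le w_++O(1)$. We take the best window and use \eqref{eq:mono} together with $\Gamma(j)\le\Gamma(U)+C\lambda$. This gives
\begin{equation}\label{eq:Bj}
B(j)\ge d\,\Ex w-e .
\end{equation}
In the rest of the proof we enlarge the constant in $e$ as needed. Since $S_j$ leaves $O(1)$ possibilities for $\ell_{j-w_+}$, we obtain (a).

For (b), note that $\En(\ell_{j-w_-}\mid S_j)\le d(\Ex w-w_-)+O(1)$. The point $p'=(t_K,2^{-j}\lfloor2^j\ell_j(t_K)\rfloor)$ is a function of $S_j$, so \eqref{eq:Bj} yields
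\[
\En(\ell_j\mid\ell_{j-w_-},p')\ge dw_--e-O(1).
\]
Now $(\ell,p')$ is a configuration of level $j$. For it, the last assertion of Lemma \ref{lem:far} reads $\En(\ell_j\mid\ell_{j-w_-})\ge2\En(\ell_j\mid\ell_{j-w_-},p')-C\lambda$. This proves (b).
\end{proof}

\subsection{A uniform range and a range without branching}

The following lemma says that a configuration of small gain is essentially uniform on a few planks. We prove it in Section \ref{sec:plank}.

\begin{lemma}\label{lem:plank}
Consider a marked configuration of large level $U$, with $\lambda\le\log U$ and $w_+\le U^{1/100}$. Then there are a random plank $\Pi$ with finitely many values and a random line $Y\in\Pi$, with $|Y-\ell|\lesssim2^{-U}$, such that
\[
\En(\Pi)+\Ex\,\mathcal K(\Pi)\lesssim\frac{\Gamma(U)+C\lambda}{w_-}\,U .
\]
Here $\mathcal K(\Pi)$ is the divergence of the law of $Y$ given $\Pi$ from the uniform law on $\Pi$.
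\end{lemma}

If there is one line in each direction, these planks must be wide at the first scales and small at the last ones. From now on, constants may depend on $\e$ and $\theta$.

\begin{lemma}\label{lem:windows}
Consider a marked configuration of large level $U$, with $\lambda\lesssim\sqrt{\log U}$ and
\[
\log U\lesssim w_-\le w_+\le U^{1/300},\qquad\Gamma(U)\le C\log U,\qquad\Delta(0,U)\lesssim U^{1-\e}.
\]
For every integer $1\le N\le c\log U$ there are $v\ge(8d)^{-N-2}U\ge U^{1-\e/2}$ and $i,j\ge0$, with $i+v\le j\le U-v$, such that
\begin{equation}\label{eq:windows}
D(i,i+v)+\En(\ell_{j+v}\mid\ell_j)\lesssim\eta v,\qquad\eta=\frac1N+\frac{\lambda}{\log U}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ run over the $N$ largest powers of $8d$ with $8dv\le U/2$. They satisfy the stated lower bounds if $c$ is small. The ranges $[v,8dv]$ and $[U-8dv,U-v]$ do not overlap. By Lemma \ref{lem:far}, for some $v$ the increment of $\Gamma$ on each of the two is at most $C\eta\log U$. On each of these two ranges we apply Lemma \ref{lem:plank} inside every initial cube, and return to the original coordinates. Let $Z$ consist of the initial cube and the plank $\Pi=z+M\times M$. Then the entropy of $\Pi$ given the initial cube, and the mean divergence $\Ex\,\mathcal K(Z)$, are both $O(\eta v)$.

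\emph{The first range.} Outside an event of probability $O(\eta)$ we have $\Pb(\ell_v)\ge2^{-3dv}$ and $\Pb(\Pi\mid\ell_v)\ge2^{-v}$. There are at most $2^{4dv}$ such values of $Z$. Consider those among them for which $M$ has width at most $2^{-7dv}$ in some direction. Together they confine $a$ to $2^{4dv}$ slabs of width $O(2^{-7dv})$. By \eqref{eq:event}, applied to $a_U$ and the uniform law, they have probability $O((\Delta(0,U)+1)/v)=O(\eta)$.

So, with probability $1-O(\eta)$, the set $M$ contains a ball of radius $\gtrsim2^{-7dv}$. Conditionally on such a value of $Z$,
\begin{align*}
\En(\ell_{7dv})&\le\log|\Pi|+14d^2v+O(1),\\
\En(\ell_{8dv})&\ge\log|\Pi|+16d^2v-\mathcal K(Z)-O(1).
\end{align*}
Conditioning reduces entropy, and it follows that $D(7dv,8dv)\lesssim\eta v$.

\emph{The second range.} Outside an event of probability $\Delta(0,U)/v=O(\eta)$ we have $\Pb(\ell_U\mid a_U)\ge2^{-v}$. Let $\mathcal S$ be the $C2^{v-U}$-neighborhood of the union of the cubes $\ell_U$ with this property. Then $Y\in\mathcal S$ with probability $1-O(\eta)$. For each $a$, the section $\{b:(a,b)\in\mathcal S\}$ is covered by $O(2^{(d+1)v})$ cubes of side $2^{v-U}$. If $\diam M\ge2^{7dv-U}$, each such cube occupies a fraction $O(2^{v-7dv})$ of any translate of $M$. In that case $\mathcal S$ occupies a fraction at most $2^{-v}$ of $\Pi$.

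By \eqref{eq:event}, applied conditionally on $Z$, we conclude that $\diam M<2^{7dv-U}$ with probability $1-O(\eta)$. Such a plank leaves $O(1)$ possibilities for $\ell_{U-7dv}$. Hence $\En(\ell_{U-7dv}\mid\ell_{U-8dv})\lesssim\eta v$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Suppose that the event $F=\{x_j<x_i+s\}$ has probability greater than $\theta$. We must bound $s$ from below. By Markov's inequality there is a cube $Q_0$ of generation $i$ with $\Pb(F\mid Q_0)\ge\theta/2$ whose conditional defect is at most $4\Delta(i,j)/\theta$. Restrict each slice of $\omega$ to the set defining $\omega(Q_0,t)$ and, if it is nonzero, normalize it to have mass $\Pb(t\mid Q_0)$. After conditioning on $Q_0$ and rescaling, we may thus assume that $i=0$, $j=U$, $\ell=\ell_U$, that $\omega$ has mass at most $1$, and that
\[
\omega(\ell,t)\ge2^{-s}\,\Pb(t\mid\ell)\,\Pb(\ell)^{1/2}\qquad\text{on }F.
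\]

Let $\Pb'\le L\Pb$ be any law of $(\ell,t)$ supported on $F$, and let $p=(t,2^{-U}\lfloor2^U\ell(t)\rfloor)$. Give a possible value $(t,y)$ of $p$ the weight $\omega\{(t,y'):|y'-y|\le2^{2-U}\}$. These weights have bounded sum, and the weight of $p$ is at least $\omega(\ell,t)$. Hence, under $\Pb'$,
\[
\Gamma(U)\le2s+\Ex'\log\frac{\Pb'(t\mid\ell)^2\,\Pb'(\ell)}{\Pb(t\mid\ell)^2\,\Pb(\ell)}+O(1)\le2s+2\KL(\Pb'\|\Pb)+O(1).
\]
If we add a marking, then $t$ and $w$ leave $O(1)$ possibilities for it. So
\begin{equation}\label{eq:gainup}
\Gamma(U)\le2s+2\log L+2\En(w)+O(1),
\end{equation}
where the term $\En(w)$ is absent if there is no marking.

We now condition $\ell$ on $\Pb(F\mid\ell)\ge\theta/4$, and then condition $t$ on $F$ separately for each line. Call the resulting law of the line $\mu$. We have $L\lesssim1$, and the new pair is $O(\lambda)$-regular, so it gives a configuration of parameter $O(\lambda)$. Lemma \ref{lem:far} and \eqref{eq:gainup} yield $s\ge-C\lambda$, which is (a).

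For (b) we may assume that $2s\le d\log k(U)\lesssim\log U$. Conditioning on the indicator of an event raises the average defect by at most $1$, so $\mu$ has defect $O(U^{1-\e})$.

\emph{Construction of markings.} Let $U^{1/400}\le V\le U$ and $m=\lfloor c\,k(V)/\lambda^\gamma\rfloor$. Given $\ell$, every interval of length $2^{-V}$ has probability less than $1/(2m)$. Let $f_\ell$ be the quantile function of $t$ given $\ell$, and divide $(0,1)$ into $m$ equal intervals. At least half of them are mapped by $f_\ell$ to sets of diameter at most $2/m$. Choose $u$ uniformly in the union of the left halves of those intervals. Let $K$ be the Whitney pair of $f_\ell(u)$ and $f_\ell(u+\frac1{2m})$, and let a fair sign select one of these two numbers as $t$. Their distance lies between $2^{-V}$ and $2/m$. We obtain a marked configuration with $L\lesssim1$, with the same law $\mu$, and with
\[
w_0:=\lfloor\log m\rfloor-1\le w\le V+2 .
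\]

First take $V=U^{1/400}$. By \eqref{eq:k} and \eqref{eq:gainup}, Lemma \ref{lem:windows} applies. We use it twice, with $N=\lfloor c\log U\rfloor$ and with $N$ equal to a large constant $N_0$. Both conclusions \eqref{eq:windows} concern only $\mu$.

Now discard this marking and take $V=c_0U$, with $c_0$ a small constant. By \eqref{eq:k}, $w_0\ge\log k(U)-O_{c_0}(\lambda)$. Let $A$ be a large constant and $w_1=\lceil A\log U\rceil$. Say that $K$ has class $0$ if $w\le w_1$, and class $l\ge1$ if $2^{l-1}w_1<w\le2^lw_1$. Assign to each line a class $l$ whose conditional probability is at least $\frac12(l+1)^{-2}$. This label has entropy $O(\log\log U)$, so conditioning on it preserves \eqref{eq:windows} on average. By Markov's inequality, there is a value $l$, of $\mu$-measure at least $\frac1{10}(l+1)^{-2}$, for which both instances of \eqref{eq:windows} remain true up to an absolute constant.

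Keep only the lines with this label and, on each of them, only the pairs of class $l$. The new marked configuration has $L\lesssim(l+1)^4$ and parameter $\lambda_l=C\lambda(l+1)^{2/\gamma}$. Its depths are at most $w_+=\min\{2^lw_1,\lfloor V\rfloor+2\}$. Apply Lemma \ref{lem:near}(a) to the window of length $w_+$ with least entropy inside $[j,j+v]$. Together with \eqref{eq:gainup}, either instance of \eqref{eq:windows} gives
\begin{equation}\label{eq:final}
d\,\Ex w\le2s+2\En(w)+C\lambda_l+Cw_+\Big(\eta+\frac{w_+}{v}\Big),
\end{equation}
provided that $w_+\le v$. The constant does not depend on $N_0$, $c_0$ or $A$.

Suppose that $l\ge1$, and use the instance $N=N_0$. If $N_0$ is large and $c_0$ is small in terms of $N_0$, the last term is at most $w_+/10$. Also $2\En(w)+C\lambda_l\le w_+/10$ for large $U$, while $\Ex w\ge w_+/2$. Hence $2s\ge\frac3{10}A\log U$, which is impossible if $A$ is large.

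So $l=0$, and we use the instance $N=\lfloor c\log U\rfloor$. The last term of \eqref{eq:final} is then $O(\lambda)$. Comparison with a geometric distribution gives $2\En(w)\le\Ex(w-w_0)+O(1)$. Therefore $2s\ge dw_0-C\lambda\ge d\log k(U)-C'\lambda$.
\end{proof}

\section{Proof of Lemma \ref{lem:plank}}\label{sec:plank}

We will subdivide the space of lines into planks whose shapes are adapted to the distribution, until the lines are uniformly distributed on a short range of scales. Lemma \ref{lem:near}(b) then extends the uniformity to the later scales. Throughout this section
\[
r=\lceil U^{1/100}\rceil,\qquad m=r^9,\qquad R=r^{17}.
\]

\subsection{Random variables with small sumset}

A \emph{grid} is a lattice tiling by translates of a parallelepiped $M$, and $\En(V;M)$ is the entropy of the cell containing $V$. Translating the grid changes this by $O(1)$. For independent, finitely supported $V,V'$ in $\Z^d$, the Ruzsa distance is
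\[
\rho(V,V')=\En(V-V')-\tfrac12\En(V)-\tfrac12\En(V').
\]
It is nonnegative and satisfies the triangle inequality (see \cite{GMT}). We use the following two results.

\begin{theorem}\label{thm:add}
\textup{(a) (\cite[Proposition 1.2]{GMT})} There is a finite set $S\subseteq\Z^d$ such that, with $W_S$ uniform on $S$, both $\rho(W_S,V')$ and $\log(|S-S|/|S|)$ are $O(1+\rho(V,V'))$.

\textup{(b) (\cite[Theorem 1.1]{San})} If $|S-S|\le2^\kappa|S|$ with $\kappa\ge2$, then $2S-2S$ contains a proper generalized arithmetic progression $P$ of rank $O(\kappa^6)$, with $|P|\ge2^{-O(\kappa^7)}|S|$.
\end{theorem}

\begin{lemma}\label{lem:add}
Suppose that $|V|,|V'|\lesssim2^R$ and $\rho(V,V')\lesssim r$. Then one of the following holds.
\begin{enumerate}
\item[(a)] For some unit vector $u$, $\En(\lfloor u\cdot V\rfloor)+\En(\lfloor u\cdot V'\rfloor)\lesssim r^{15}$.
\item[(b)] There is a parallelepiped $M$ of diameter at most $2^{R-m}$, such that $2^{-m}M$ contains a unit ball and
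\[
\En(V;2^{-m}M)-\En(V;M)\ge dm-O(r^7),
\]
and the same inequality holds for $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $S$ and $P$ from Theorem \ref{thm:add}, and let $W$ be uniform on $P$ and independent of $V,V'$. The Pl\"unnecke--Ruzsa inequality \cite{TV} gives $|S-P|\le|3S-2S|\le2^{O(r)}|S|$. Hence $\rho(W_S,W)$, $\rho(V,W)$ and $\rho(V',W)$ are all $O(r^7)$.

Let $f(x)$ be either the cell of $x$ in some grid, or $\lfloor u\cdot x\rfloor$. Conditioning first on $V$ and then on $W$,
\[
\En(f(W))-O(1)\le\En(f(V-W))\le\En(f(V))+\In(V-W;W)+O(1).
\]
Here $\In(V-W;W)=\En(V-W)-\En(V)\le2\rho(V,W)$. By symmetry, the entropies of $f(V)$, $f(V')$ and $f(W)$ agree up to $O(r^7)$.

Up to a translation, $W=\sum n_ie_i$ with the $n_i$ independent and uniform on $\{0,\dots,L_i-1\}$. Call the vector $L_ie_i$ \emph{long} if $L_i\ge2^{3m}$. If the long vectors span $\R^d$, let $M_0$ be a parallelepiped of maximal volume spanned by $d$ of them. By Cramer's rule, every long vector has coordinates in $[-1,1]$ in this basis.

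If the long vectors do not span, or if $M_0$ has width at most $2^{4m}$, there is a unit vector $u$ with $|u\cdot L_ie_i|\lesssim2^{4m}$ for all long vectors. The remaining $n_i$ have total entropy $O(r^6m)$, and (a) follows.

Otherwise $2^{-3m}M_0$ contains a unit ball. Conditioning on all the $n_i$ except the $d$ selected ones, we see that
\[
\En(W;2^{-3m}M_0)-\En(W;M_0)\ge3dm-O(1).
\]
For $V$ and for $V'$, split the corresponding difference into three increments, each refining by $2^{-m}$. Each is at most $dm$, so each is at least $dm-O(r^7)$. If $\diam M_0>2^{R+m}$, then in the coordinates of $M_0$ the variable $V$ lies in a slab of width $O(2^{-m})$. The first increment is then at most $(d-1)m+O(1)$, a contradiction. So (b) holds with $M=2^{-2m}M_0$.
\end{proof}

\subsection{Cuts and quiet atoms}

Put $\Gamma_0=\Gamma(U)+C\lambda$, with $C$ large enough that $\Gamma_0\ge\lambda$. Let $X=\ell_U+2^{-U}\xi$, with $\xi$ uniform on $[0,1)^{2d}$ and independent of everything else. If $\Gamma_0\ge w_-$, the lemma holds with $Y=X$ and $\Pi$ the unit cube. So we assume that $\Gamma_0\le w_-\le r$.

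Replacing $y$ by $X(t)$ gives a marked configuration $(X,\bar p)$ in which the point lies exactly on the line. Denote its gain by $\bar\Gamma$. Take $p_1,p_2,p_3$ from Lemma \ref{lem:far} with $Q=\ell_U$, and modify them in the same way. Given $p_i$ and $p_j$, the pair $(X(t_i),X(t_j))$ is within $O(2^{-U})$ of $(y_i,y_j)$ and has density at most $2^{2dU+d\lambda}$. We compare with the product law in which $p_i,p_j$ are independent and each new ordinate is uniform on a cube of side $O(2^{-U})$ around the old one. This gives
\[
\In(\bar p_i;\bar p_j)\le\In(p_i;p_j)+O(\lambda)\lesssim\Gamma_0 .
\]
Since $X$ is the line through $\bar p_i$ and $\bar p_j$, the identity \eqref{eq:far} shows that
\begin{equation}\label{eq:allQ}
\bar\Gamma(Q)\le C\Gamma_0\qquad\text{for every finite-valued function $Q$ of $X$.}
\end{equation}

We build finite partitions of the space of lines, starting from the single cell $[-1,2)^{2d}$. A \emph{cut} divides one atom of the partition by a grid. The \emph{coordinates} of a cell are the affine coordinates in which it is the unit cube, and its \emph{margin} is the part within $2^{-r/4}$ of the boundary in those coordinates. We always translate the grid so that, given the atom, $X$ falls in a margin with probability $O(2^{-r/4})$. This is possible by averaging. In the coordinates of the preceding cell, each new cell will have diameter at most $2^{-r/2}$ and will contain a ball of radius $\gtrsim2^{-R}$.

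A line is \emph{central} if it has avoided the margins of all its cells so far. The diameter condition gives the following property.
\begin{itemize}
\item[$(*)$] A line within $2^{-r/3}$ of a central line, in the coordinates of one of the cells of the latter, belongs to that cell and to all the earlier ones.
\end{itemize}
In particular, an atom that contains a central line coincides with its last cell.

Let $T_i=2^{-R}\lfloor2^Rt_i\rfloor$ and $T=(T_1,T_2,T_3)$. Let $\Qb_{ij}$ be the product of the laws of $\bar p_i$ and $\bar p_j$. Given a partition, let $Z$ be the atom containing the line through the two points. Under $\Qb_{ij}$ we allow one extra atom, for the case when this line is undefined or lies outside the initial cell. Define
\[
\Psi=\In(T;Z)+\sum_{i<j}\KL\big(\Pb_{(Z,T_i,T_j)}\,\big\|\,(\Qb_{ij})_{(Z,T_i,T_j)}\big),
\]
where the subscripts indicate the law of the triple. By data processing, $\Psi$ does not decrease under cuts, and $0\le\Psi\lesssim R$. If an atom $Z_0$ is cut and $W$ denotes the new cell, then $\Psi$ increases by $\Pb(Z_0)$ times
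\begin{equation}\label{eq:incr}
\In(T;W\mid Z_0)+\sum_{i<j}\Ex\Big[\KL\big(\Pb_{W\mid Z_0,T_i,T_j}\,\big\|\,(\Qb_{ij})_{W\mid Z_0,T_i,T_j}\big)\Bigm|Z_0\Big].
\end{equation}

Call $Z_0$ \emph{admissible} if its last cell is a plank and $X$ is central with conditional probability at least $1-1/R$. For an admissible atom, fix a cut by cubes of side $2^{-R}$ in its coordinates. We call $Z_0$ \emph{quiet} if \eqref{eq:incr} is at most $R^{-2}$ for this cut, and \emph{noisy} otherwise.

\begin{claim}\label{cl:quiet}
Let $Z_0$ be quiet. Condition on it and work in its coordinates. There is a cut into \emph{boxes}, of diameter $O(2^{\lambda-r})$ and containing balls of radius $\gtrsim2^{-r}$, such that with probability at least $\frac12$ the box of $X=(a,b)$ is of one of the following types. The entropies are conditional on that box.
\begin{itemize}
\item \emph{Flat:} $\En(\lfloor2^Ru\cdot a\rfloor,\lfloor2^Ru\cdot b\rfloor)\lesssim r^{15}$ for some unit vector $u$.
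\item \emph{Full:} for some parallelepiped $M$ of diameter at most $2^{-m}$, containing a ball of radius $2^{-R}$,
\[
\En\big(X;2^{-m}(M\times M)\big)-\En(X;M\times M)\ge2dm-O(r^7).
\]
\end{itemize}
\end{claim}

\begin{proof}
By Pinsker's inequality there is a value $(\tau_1,\tau_2,\tau_3)$ of $T$ with the following property. For all three pairs, the law of $W$ under $\Pb(\cdot\mid Z_0)$ is within $O(1/R)$, in total variation, of its law under $\Qb_{ij}(\cdot\mid Z_0,\tau_i,\tau_j)$. The $\tau_i$ are $2^{-\lambda-1}$-separated. Let $y_i,y_j$ be the normalized ordinates of the two points under the latter measure. They are bounded, and can be coupled with $X$ so that
\begin{equation}\label{eq:couple}
|y_i-X(\tau_i)|+|y_j-X(\tau_j)|\lesssim2^{-R}\quad\text{with probability }1-O(1/R).
\end{equation}

Take any grid of cubes of side $2^{-r}$ in $\R^d\times\R^d$. Call one of its cubes \emph{inner} if, given $T_i=\tau_i$ and $T_j=\tau_j$, any two points whose ordinates lie in that cube span a line of $Z_0$. On an inner cube the conditioning on $Z_0$ is redundant, so $y_i$ and $y_j$ are conditionally independent. By $(*)$ and admissibility, the cube of $(y_i,y_j)$ is inner with probability $1-O(1/R)$. On every other cube we replace $(y_i,y_j)$ by the center. Then \eqref{eq:couple} still holds, and $y_i,y_j$ are independent given their cube.

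The cube has entropy $O(r)$. Entropies at resolution $2^{-R}$ are $O(R)$, so the exceptional event in \eqref{eq:couple} changes them by $O(1)$. With $h=\En(\lfloor2^RX\rfloor)$ and $h_i=\En(\lfloor2^RX(\tau_i)\rfloor)$, it follows that $h=h_i+h_j+O(r)$ for each pair. Hence $h_i=h/2+O(r)$ for each $i$.

Relabel so that $\tau_3=\vartheta\tau_1+(1-\vartheta)\tau_2$, with $\vartheta,1-\vartheta\ge2^{-\lambda-1}$. The boxes are the preimages of the cubes of the grid under $X\mapsto(X(\tau_1),X(\tau_2))$, with the grid translated according to our rule. Put
\[
V=\lfloor2^R\vartheta y_1\rfloor,\qquad V'=-\lfloor2^R(1-\vartheta)y_2\rfloor .
\]
The variables $V$, $V'$ and $V-V'$ all have entropy $h/2+O(r)$, also conditionally on the cube. So the conditional distance $\rho(V,V')$ has average $O(r)$.

Since the margins are small, the cube of $(y_1,y_2)$ corresponds to the box of $X$ with probability $1-O(1/R)$. By Markov's inequality, boxes of total probability at least $\frac12$ have two properties: $\rho(V,V')\lesssim r$ on the corresponding cube, and the two conditional laws can still be coupled as in \eqref{eq:couple}. For such a box, and any $M$ containing a ball of radius $2^{-R}$, independence gives
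\[
\En(X;M\times M)=\En(V;2^RM)+\En(V';2^RM)+O(\lambda).
\]
The error is uniform in $M$ because $X\mapsto(\vartheta X(\tau_1),(1-\vartheta)X(\tau_2))$ acts on $(a,b)$ by a scalar $2\times2$ matrix of distortion $2^{O(\lambda)}$. The analogous identity holds for the projections on a unit vector $u$. The claim now follows from Lemma \ref{lem:add}.
\end{proof}

\subsection{Construction of the planks}

We repeat the following step on every unfinished atom of positive probability. Lengths refer to the coordinates of its last cell, which is always a plank.
\begin{enumerate}
\item If the atom is not admissible, or if $U^3$ steps have been made, we \emph{abandon} it and make a final cut by cubes of side $2^{-r}$.
\item If it is noisy, we make the cut by cubes of side $2^{-R}$.
\item If it is quiet, we cut it into boxes, and then cut each box by translates of a plank $M\times M$. For a full box we take $M$ from Claim \ref{cl:quiet}, and this cut is final. For any other flat box, $M$ is rectangular, with side $2^{-R}$ in the direction $u$ and all other sides $2^{-2r}$. For the remaining boxes, $M$ is a cube of side $2^{-2r}$.
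\end{enumerate}
Let $Q$ be the final atom of $X$, and let $\Pi$ be its last cell.

\emph{The entropy of $Q$ is small.} Let $n_1$, $n_2$ and $n_3$ be the expected numbers of noisy steps, of quiet steps, and of non-final cuts of flat boxes that $X$ undergoes. Since $\Psi\lesssim R$, we have $n_1\lesssim R^3$. Claim \ref{cl:quiet} gives $n_2\le2(n_3+1)$. By the chain rule,
\[
\En(Q)\lesssim R(n_1+1)+r^{15}n_2 .
\]
A step counted in $n_3$ multiplies the volume of the plank by at most $2^{-2R}$, and no step increases it. Since $X$ has density at most $2^{2dU}$, we have $\Pb(Q)\le2^{2dU}|\Pi|$. Hence $2Rn_3\le2dU+\En(Q)+O(1)$. As $R=r^{17}$ and $R^4\le U/r$, these inequalities give
\begin{equation}\label{eq:HQ}
n_2\lesssim U/R,\qquad\En(Q)\lesssim U/r\le U/w_- .
\end{equation}
In particular, the probability of making $U^3$ steps is $O(U^{-2})$. The probability that $X$ ever ceases to be central is $O(U^32^{-r/4})$, and the probability of reaching an atom that is not admissible is at most $R$ times larger. So $X$ ends in a full box with probability at least $1-1/U$.

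\emph{The gain of $Q$ is not very negative.} Apply Lemma \ref{lem:far} to $(X,\bar p)$ and $Q$. We get two points $p',p''$, each lying on some line of $\Pi$, with abscissas at least $2^{-\lambda}$ apart. The line $X^*$ through them belongs to the $O(2^\lambda)$-dilate of $\Pi$. Suppose that $Q$ contains a central line. By $(*)$, $X^*$ then lies in the atom to which the final cut was applied. These atoms are disjoint, so $X^*$ determines that atom and its grid, and leaves $2^{O(\lambda)}$ possibilities for $Q$. The other values of $Q$ have total probability $O(U^32^{-r/4})$, and there are $2^{O(RU^3)}$ values in all. Therefore $\En(Q\mid p',p'')\lesssim\lambda$, and \eqref{eq:far} gives
\begin{equation}\label{eq:GQ}
\bar\Gamma(Q)\ge-C\lambda .
\end{equation}

\emph{The lines are almost uniform on $\Pi$.} Condition on $Q$ and pass to the coordinates of $\Pi$. Since the point lies exactly on the line, this gives a marked configuration of level $U$. Denote its functions $\Gamma$ and $D$ by $\Gamma_Q$ and $D_Q$. By \eqref{eq:allQ} and \eqref{eq:GQ}, $\Ex\,\Gamma_Q(U)\le C\Gamma_0$. By the definition of a full box, $\Ex D_Q(0,m)\lesssim r^7$. Since $w_+\le r$ and $m=r^9$, Lemma \ref{lem:near}(b) with $i=0$ and $v=m$ gives
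\[
\Ex D_Q(j-w_-,j)\lesssim\Gamma_0\qquad(m\le j\le U).
\]
Summing over consecutive windows,
\[
\Ex D_Q(0,U)\lesssim m+\Gamma_0U/w_-\lesssim\Gamma_0U/w_- .
\]
Let $Y$ be uniform on the cube of generation $U$, in the coordinates of $\Pi$, that contains $X$. Then $|Y-\ell|\lesssim2^{-U}$. Given $Q$, the divergence of the law of $Y$ from the uniform law on $\Pi$ is exactly $D_Q(0,U)$. By convexity, conditioning only on $\Pi$ does not increase its mean. Together with \eqref{eq:HQ}, this proves Lemma \ref{lem:plank} and completes the proof of Theorem \ref{thm:main}.\qed

\medskip

We close with the limits of the method. Lemma \ref{lem:windows} shares a gain of order $\log k(U)$ among about $\log U$ ranges, and the endpoint requires a bounded share for each. This is one reason for the restriction to logarithmic type. We prove nothing for $\h(x)=x^\alpha$. There the analogue of Theorem \ref{thm:main}(a) for $0<\alpha<1$ would imply the lower bound in \eqref{eq:zhang}, and at $\alpha=1$ it fails because Besicovitch sets have measure zero. It would be interesting to know whether the theorem holds for intermediate functions such as $\exp(-\log^\beta(\frac1x))$, $0<\beta<1$.

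\end{document}
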